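\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.1in,bottom=1.5in,left=1.5in,right=1.5in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Homeo}{Homeo}

\title{A short proof that $\PL(M)$ is not a Polish group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1cm}
\begin{abstract}
We give a short, elementary proof of Mann's theorem that the piecewise linear homeomorphisms of a PL manifold cannot be made into a Polish group. It consists of one application of the Baire category theorem, to the subgroup that fixes alternate shells around a point. The same argument covers piecewise projective homeomorphisms of the circle.
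\end{abstract}

\section{Introduction}

A group of homeomorphisms with many elements of small support can be topologized in rather few ways. Supports are reflected in commutation relations, and these are closed conditions in any Hausdorff group topology. This observation underlies Kallman's theorem \cite{Kallman} that the homeomorphism group of a manifold has only one group topology that is \emph{Polish}, meaning separable and completely metrizable. It can also be used to show that certain groups have none.

This note concerns the group $\PL(M)$ of piecewise linear homeomorphisms of a PL manifold $M$. A homeomorphism $f$ belongs to this group if, in PL charts, every point has a neighborhood that is a finite union of closed simplices on each of which $f$ is affine. Our manifolds are nonempty and have dimension $n \geq 1$. They may have boundary, and they need not be compact, connected or orientable.

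Cohen and Kallman \cite{CK} ruled out Polish topologies on the PL groups of the interval, the line and the circle. They stratify the group by the number of break points, and apply the theorems of Lusin--Souslin and Pettis. Mann then settled the question in all dimensions.

\begin{theorem}[Mann \cite{Mann}] \label{main thm}
For every PL manifold $M$, there is no Polish group topology on $\PL(M)$.
\end{theorem}

Mann's proof, the only earlier one we know that works in all dimensions, goes through free subgroups. After reducing to a cube, she considers the closed subgroup preserving each vertical line. An inductive perturbation of words shows that, if this subgroup were Polish, a generic pair of its elements would generate a free group of rank two. On the other hand, the Brin--Squier theorem \cite{BS} and a covering argument show that no pair does.

The proof given here needs neither of these two steps, and no descriptive set theory beyond the Baire category theorem. It also applies to many subgroups of $\PL(M)$. Say that a homeomorphism is \emph{supported in} $V$ if it fixes every point outside $V$, and call a group $G \subset \Homeo(M)$ \emph{locally uncountable} if, for each nonempty open $V \subset M$, uncountably many elements of $G$ are supported in $V$.

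\begin{theorem} \label{subgroup thm}
No locally uncountable subgroup of $\PL(M)$ has a Polish group topology.
\end{theorem}

The idea is to cut a ball into concentric shells shrinking to its center, and to look at the group $H$ of maps that fix the odd shells pointwise. Near the center a PL map is affine along rays, so each element of $H$ must fix a whole smaller ball. If $H$ is Polish, Baire's theorem gives a single ball that is fixed by a subgroup of countable index. But an even shell inside this ball supports uncountably many elements of $H$.

The argument also recovers a second result of \cite{Mann}.

\begin{corollary}[Mann] \label{projective cor}
There is no Polish group topology on the group of piecewise projective homeomorphisms of $S^1$.
\end{corollary}

The tools are all known, and are proved below as they are needed. Lemma \ref{closed lem} is essentially due to Kallman, and versions of it are the starting point of both \cite{CK} and \cite{Mann}. Playing Baire category against separability is a standard way to exclude Polish topologies; see \cite[Section 2]{CK}, and see \cite{PS} for related obstructions for direct sums and graph products. What we add is the choice of the subgroup $H$.

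\section{Stabilizers in transformation groups}

For a group $G \subset \Homeo(M)$ and a set $X \subset M$, write
$$G_X := \{ f \in G : f(x) = x \text{ for all } x \in X \}.$$
Thus $G_{M \setminus V}$ is the group of elements supported in $V$.

\begin{lemma}[cf. \cite{Kallman}, {\cite[Section 2]{CK}}] \label{closed lem}
If $G$ is locally uncountable and $U \subset M$ is open, then $G_U$ is closed in every Hausdorff group topology on $G$.
\end{lemma}

\begin{proof}
Centralizers are closed, so it is enough to show that $G_U$ is the centralizer of $G_{M \setminus U}$. These two groups commute, since they move disjoint sets of points. Conversely, suppose that $f \in G$ moves a point of $U$. Then there is a nonempty open $V \subset U$ with $f(V) \cap V = \emptyset$. Take $g \in G$ supported in $V$ and $y \in V$ with $g(y) \neq y$. Then $g \in G_{M \setminus U}$ and $gf(y) = f(y) \neq fg(y)$.
\end{proof}

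\section{Two properties of $\PL(M)$} \label{PL sec}

\begin{lemma} \label{cone lem}
$\PL(M)$ is locally uncountable.
\end{lemma}

\begin{proof}
Given a nonempty open set $V$, take an $n$-simplex $\sigma \subset V \setminus \partial M$ in a chart, and let $b$ be its barycenter. For each interior point $c$ of $\sigma$ there is a PL homeomorphism that sends $b$ to $c$, is the identity off the interior of $\sigma$, and is affine on the cone from $b$ over each facet of $\sigma$. Different points $c$ give different maps.
\end{proof}

Now fix a PL chart identifying an open subset of $M$ with the open unit ball of $\R^n$. For $k \geq 1$, define open balls and shells
$$B_k := \left\{ x : |x| < \tfrac{1}{k} \right\}, \qquad S_k := \left\{ x : \tfrac{1}{k+1} < |x| < \tfrac{1}{k} \right\},$$
and let $A := S_1 \cup S_3 \cup S_5 \cup \cdots$. The next lemma comes from the familiar fact that PL maps are locally conical \cite[Chapter 1]{RS}.

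\begin{lemma} \label{shell lem}
If $f \in \PL(M)$ fixes $A$ pointwise, then it fixes some $B_m$ pointwise.
\end{lemma}

\begin{proof}
By continuity $f(0) = 0$, so we may read $f$ near $0$ in the chosen chart. Some neighborhood of $0$ is a finite union of closed simplices on each of which $f$ is affine. Choose $m$ so that $B_m$ lies in this neighborhood and misses those simplices that do not contain $0$. For nonzero $x \in B_m$, the segment from $0$ to $x$ then lies in one simplex, so $f(tx) = t f(x)$ for $0 \leq t \leq 1$. Pick $t \in (0,1]$ with $tx \in A$. Then $t f(x) = f(tx) = tx$, and so $f(x) = x$.
\end{proof}

\section{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{subgroup thm}]
Suppose that a locally uncountable group $G \subset \PL(M)$ has a Polish group topology. By Lemma \ref{closed lem}, the subgroups
$$H := G_A \qquad \text{and} \qquad H_m := G_{A \cup B_m} \quad (m \geq 1)$$
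are closed. In particular, $H$ is Polish. By Lemma \ref{shell lem} we have $H = \bigcup_m H_m$, so by the Baire category theorem some $H_m$ has nonempty interior in $H$. Being a subgroup, $H_m$ is then open in $H$. Its cosets are disjoint open subsets of the separable space $H$, so there are only countably many of them.

Now let $K$ be the uncountable group of elements of $G$ supported in $S_{2m}$. Since $S_{2m}$ misses $A$, we have $K \subset H$. Since $S_{2m} \subset B_m$, the intersection $K \cap H_m$ is trivial. Hence the elements of $K$ lie in distinct cosets of $H_m$ in $H$, a contradiction.
\end{proof}

Theorem \ref{main thm} follows by Lemma \ref{cone lem}. The maps built in that lemma preserve orientation and have compact support in the interior of $M$. So the theorem remains true if the elements of $\PL(M)$ are required to preserve orientation, to fix $\partial M$, or to have compact support.

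\subsection{The piecewise projective case}

Write $S^1 = \R \cup \{\infty\}$, and let $G$ be the group of \emph{piecewise projective} homeomorphisms: those that agree with an element of $\PSL(2,\R)$ on each of finitely many closed arcs covering the circle.

\begin{proof}[Proof of Corollary \ref{projective cor}]
Increasing affine maps of $\R$ belong to $\PSL(2,\R)$. Therefore $G$ contains the maps of Lemma \ref{cone lem} for every compact interval $\sigma \subset \R$, and is locally uncountable. Define $B_k$, $S_k$ and $A$ in $\R$ as in Section \ref{PL sec}, and let $f \in G_A$. For large $m$, on each of $[-\frac1m, 0]$ and $[0, \frac1m]$ the map $f$ agrees with a projective transformation. Each of these transformations has infinitely many fixed points, so $f$ fixes $B_m$ pointwise. Thus the conclusion of Lemma \ref{shell lem} holds for $G$. The proof of Theorem \ref{subgroup thm} used piecewise linearity only through that lemma, so it applies to $G$ unchanged.
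\end{proof}

\end{document}
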